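# A flipped odometer model for the CAR algebra

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kopsacheilis and Winter proved that the CAR algebra has a C\*-diagonal with Cantor spectrum that is not AF, and that such diagonals realise every value of diagonal dimension. We give a short elementary proof of both statements. The model is the dyadic odometer together with a sequence of reflections. We identify its crossed product by writing down approximating matrix algebras, with no K-theory and no classification theorem beyond Glimm's theorem on UHF algebras.

## 1. Introduction

Let $D\subset A$ be a unital inclusion of C\*-algebras. A *normaliser* is an element $b\in A$ with $bDb^*\cup b^*Db\subset D$. The subalgebra $D$ is a *C\*-diagonal* if it is maximal abelian, it is the range of a faithful conditional expectation, its normalisers generate $A$, and its pure states extend uniquely to $A$. It is an *AF diagonal* if the pair is an inductive limit of masas in finite-dimensional C\*-algebras along normaliser-preserving maps.

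We reprove the two main theorems of Kopsacheilis and Winter [KW].

**Theorem A.** *The CAR algebra $M_{2^\infty}$ has a C\*-diagonal with Cantor spectrum that is not an AF diagonal.*

**Theorem B.** *For every $n\in\{0,1,2,\dots,\infty\}$, the CAR algebra has a C\*-diagonal with Cantor spectrum and diagonal dimension $n$. In particular, it has infinitely many pairwise non-conjugate C\*-diagonals with Cantor spectrum.*

### Previous work

Blackadar [Bla] constructed non-AF diagonals in $M_{2^\infty}$ with one-dimensional spectrum. For Cantor spectrum, the proof in [KW] is the only earlier one I know of. It builds a free dihedral action from the combinatorics of the paper-folding sequence. It then computes the ordered K-theory of the crossed product through an auxiliary substitution system, and removes torsion by tensoring with $M_{2^\infty}$. Finally it applies the classification of simple nuclear $\mathcal Z$-stable C\*-algebras satisfying the UCT. The proof of Theorem B also uses comparison theorems between diagonal, tower and dynamic asymptotic dimension.

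Since then, Kopsacheilis [Kop] has bounded the diagonal dimension of intermediate subalgebras. This helps to distinguish diagonals, but it does not identify the ambient algebra. Another natural candidate, the diagonal of the toric code, turned out to be conjugate to the standard one [PP].

### What is new

The model and the proof are new. Let $K=\varprojlim\mathbb Z/2^k\mathbb Z$ be the group of $2$-adic integers. On the Cantor space $X=K\times\{\pm1\}^{\mathbb N}$ define

$$
t(x,y)=(x+1,\,y),\qquad s_j(x,y)=\big(-x,\ (y_1,\dots,y_{j-1},-y_j,y_{j+1},\dots)\big)\quad (j\ge1).
$$

Let $G$ be the group generated by these homeomorphisms, and put

$$
D=C(X),\qquad A=C(X)\rtimes_r G .
$$

**Main Theorem.** *The action of $G$ on $X$ is free, minimal and equicontinuous. Moreover:*

1. *$A\cong M_{2^\infty}$;*
2. *$D$ is a C\*-diagonal in $A$ that is not an AF diagonal;*
3. *for $1\le n\le\infty$, the algebra $D^{\otimes n}$ is a C\*-diagonal in $A^{\otimes n}\cong M_{2^\infty}$ with Cantor spectrum and diagonal dimension $n$.*

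The standard diagonal has dimension $0$, so this implies Theorems A and B. As in [KW], the acting group is the product of the infinite dihedral group and a locally finite group.

It is noted in [KW] that an odometer does not extend to a free dihedral action. We avoid this obstruction by giving up minimality of $t$. Each reflection also changes a sign of its own, which makes freeness evident. At every finite stage of the construction there is a reflection not yet used, and it lets us approximate $t$ inside a matrix algebra.

### Credit and results used

Cancelling the winding of a unitary against its mirror image is an idea of Blackadar [Bla]. The odometer with a single reflection, which is not free, was studied in [Kum2, BEK]. Lemma 1 is a version of Berg's technique [Ber], which Putnam [Put] applied to Cantor systems. Detecting non-AF diagonals by an infinite orbit, and passing to tensor powers, both come from [KW]. General dimension estimates for crossed products are proved in [LLW]; we prove the two estimates we need directly.

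Beyond textbook C\*-algebra theory we use four facts. Theorem A needs only the first two.

* **(F1)** [Kum1, Ren] If a countable group $H$ acts freely on a compact metrisable space $Z$, then $C(Z)$ is a C\*-diagonal in $C(Z)\rtimes_r H$.
* **(F2)** [Gli, Theorems 1.12 and 1.13] An infinite-dimensional separable unital C\*-algebra is UHF if each finite subset lies arbitrarily close to a full matrix subalgebra containing the unit. A UHF algebra is determined by its supernatural number.
* **(F3)** [WZ, Theorem 3.3] A completely positive order zero map $\varphi$ on a unital C\*-algebra satisfies $\varphi(a)\varphi(b)=\varphi(ab)\varphi(1)$.
* **(F4)** (The Hex theorem [Gal].) If $\{1,\dots,L\}^r$ is coloured with $r$ colours, then some monochromatic path with steps in $\{-1,0,1\}^r$ joins two opposite faces.

## 2. The action and its towers

The $s_j$ are commuting involutions, and $s_jts_j=t^{-1}$. So every element of $G$ has the form $t^m\gamma$, where $\gamma$ is a product of distinct $s_j$.

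If $t^m\gamma$ fixes a point, the second coordinate gives $\gamma=1$, and then the first gives $m=0$. Thus the action is free, and $D$ is a C\*-diagonal by (F1). The action is minimal, because $\gamma$ can prescribe finitely many signs $y_j$ and $t^m$ can then prescribe $x$ modulo any power of $2$. It is isometric for the usual metrics. Also,

$$
G=\langle t,s_1\rangle\times\langle s_1s_j:j\ge2\rangle\cong(\mathbb Z\rtimes\mathbb Z/2)\times\textstyle\bigoplus_{\mathbb N}\mathbb Z/2 .
$$

We use the same letter for an element of $G$ and its canonical unitary in $A$. For $k\ge1$ we always write $N=2^k$. Put

$$
\Gamma_k=\langle s_1,\dots,s_k\rangle,\qquad V_k=\{(x,y):x\in NK,\ y_1=\dots=y_k=1\},\qquad p_k=1_{V_k}.
$$

Let $D_k\subset D$ consist of the functions depending only on $x \bmod N$ and $y_1,\dots,y_k$. The union of the $D_k$ is the dense subalgebra of locally constant functions.

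For $c\in\mathbb Z$ let

$$
S_{k,c}=\{\gamma t^j:\gamma\in\Gamma_k,\ c\le j<c+N\}.
$$

The sets $gV_k$, for $g\in S_{k,c}$, are exactly the $N^2$ sets obtained by prescribing $x\bmod N$ and $y_1,\dots,y_k$. We call them the *levels*. They partition $X$, so the normalisers

$$
g'p_kg^{-1}\qquad(g,g'\in S_{k,c})
$$

are matrix units for a unital subalgebra $F_{k,c}\cong M_{N^2}$ of $A$ with diagonal $D_k$. Since $\Gamma_kS_{k,c}=S_{k,c}$, this subalgebra contains $\Gamma_k$. We will use the relation

$$
t^m\cdot\gamma t^j=\gamma t^{j\pm m}\qquad(\gamma\in\Gamma_k),\tag{1}
$$

where the sign depends only on $\gamma$.

## 3. The crossed product is the CAR algebra

**Lemma 1.** *Let $v,s$ be unitaries and $q$ a projection in a unital C\*-algebra $B$. Suppose that*

$$
s^2=1,\qquad svs=v^{-1},\qquad sq=qs,\qquad \sum_{j=0}^{N-1}v^jqv^{-j}=1 .
$$

*Then some unital copy of $M_N$ in $B$ contains a unitary $v'$ with $\|v-v'\|\le2\pi/N$.*

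*Proof.* Put $q_j=v^jqv^{-j}$. Conjugating the last hypothesis by $v$ gives $q_N=q$. Hence $s$ and $s'=sv^{-N}$ are self-adjoint unitaries commuting with $q$. The path of unitaries

$$
w(\lambda)=e^{i\pi\lambda(1-s)/2}\,e^{i\pi\lambda(1-s')/2}\qquad(0\le\lambda\le1)
$$

commutes with $q$, is $2\pi$-Lipschitz, and runs from $1$ to $ss'=v^{-N}$.

Set $b_j=v^jw(j/N)q$ for $0\le j\le N$. Then

$$
b_j^*b_j=q,\qquad b_jb_j^*=q_j,\qquad b_N=b_0=q .
$$

So the elements $b_ib_j^*$, for $0\le i,j<N$, are matrix units for a unital copy of $M_N$. This copy contains the cyclic shift $v'=\sum_{j=0}^{N-1}b_{j+1}b_j^*$, and

$$
v-v'=\sum_{j=0}^{N-1}(vb_j-b_{j+1})b_j^* .
$$

The $j$th summand lies in $q_{j+1}Bq_j$ and has norm at most $\|w(\tfrac jN)-w(\tfrac{j+1}N)\|\le2\pi/N$. The summands have orthogonal supports and orthogonal ranges, so their sum satisfies the same bound. ∎

**Proposition 2.** $A\cong M_{2^\infty}$.

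*Proof.* Fix $k$, and write $p=p_k$ and $B=pAp$. The map

$$
a\mapsto(pg^{-1}ag'p)_{g,g'\in S_{k,0}}
$$

identifies $A$ with $M_{N^2}(B)$, and $F_{k,0}$ with the scalar matrices.

Both $t^N$ and $s_{k+1}$ preserve $V_k$, so

$$
v=t^Np,\qquad s=s_{k+1}p
$$

are unitaries of $B$. They satisfy $s^2=p$ and $svs=v^*$. Since $t$ permutes the levels, its matrix has exactly one nonzero entry in each row and column. By (1), the nonzero entry in column $\gamma t^j$ is $v$ if $j\pm1=N$, is $v^*$ if $j\pm1=-1$, and is $p$ otherwise.

Let $q$ be the indicator function of $\{(x,y)\in V_k:x\in N^2K\}$. Then $sq=qs$ and $\sum_{j=0}^{N-1}v^jqv^{-j}=p$. Lemma 1 gives a unital subalgebra $M\cong M_N$ of $B$ and a unitary $v'\in M$ with $\|v-v'\|\le2\pi/N$.

Replacing $v$ by $v'$ in the matrix of $t$ changes that matrix by at most $2\pi/N$ in norm. Therefore the unital subalgebra $Q_k=M_{N^2}(M)\cong M_{8^k}$ of $A$ satisfies

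$$
D_k\cup\Gamma_k\subset Q_k,\qquad \operatorname{dist}(t,Q_k)\le2\pi/2^k .
$$

The elements $a\in A$ with $\operatorname{dist}(a,Q_k)\to0$ form a C\*-subalgebra. It contains $D$, $t$ and every $s_j$, so it is all of $A$. By (F2), $A$ is UHF.

Every projection of $A$ is close to, and hence equivalent to, a projection in some $Q_k$. Its trace is therefore a dyadic rational. So $M_r$ embeds unitally in $A$ only if $r$ is a power of $2$. Since every $M_{8^k}$ does embed, the supernatural number of $A$ is $2^\infty$. ∎

## 4. The diagonal is not AF

Let a countable group $H$ act freely on a Cantor space $Z$, and fix an orbit $O$. The regular representation of $C(Z)\rtimes_rH$ on $\ell^2(O)$ is given by $f\delta_z=f(z)\delta_z$ and $g\delta_z=\delta_{gz}$.

**Lemma 3.** *Let $W\subset C(Z)\rtimes_rH$ be a linear subspace spanned by normalisers of $C(Z)$, and let $z,z'\in O$. If $\langle a\delta_z,\delta_{z'}\rangle\ne0$ for some $a\in W$, then $\delta_{z'}\in W\delta_z$.*

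*Proof.* We may assume that $a$ is a normaliser. The projection $P$ onto $\mathbb C\delta_z$ is a strong limit of projections in $C(Z)$, so $aPa^*$ is a diagonal operator. Its range is $\mathbb Ca\delta_z$. Hence $a\delta_z$ is a nonzero multiple of a single basis vector, which must be $\delta_{z'}$. ∎

*Proof of Theorem A.* Suppose that $D\subset A$ is an AF diagonal. Then there is a finite-dimensional subalgebra $F\subset A$, spanned by normalisers of $D$, and an element $a\in F$ with $\|a-t\|<1$.

For every $z\in O$ we have $\langle a\delta_z,\delta_{tz}\rangle\neq0$, so $\delta_{tz}\in F\delta_z$ by Lemma 3. Iterating, the finite-dimensional space $F\delta_z$ contains $\delta_{t^mz}$ for all $m\ge1$. This is impossible, since these points are distinct.

Together with Proposition 2, this proves Theorem A and parts 1 and 2 of the Main Theorem. ∎

## 5. Diagonal dimension

We recall [LLW, Definition 2.1]. A pair $C\subset B$, with $C$ abelian, has $\dim_{\rm diag}(C\subset B)\le d$ if the following holds. For every finite subset of $B$ and every $\varepsilon>0$, there are a finite-dimensional C\*-algebra $F=F^{(0)}\oplus\dots\oplus F^{(d)}$, a masa $D_F\subset F$, and completely positive maps $\psi\colon B\to F$ and $\varphi\colon F\to B$ such that:

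* $\|\varphi\psi(a)-a\|<\varepsilon$ on the given finite set;
* $\psi$ is contractive and $\psi(C)\subset D_F$;
* each $\varphi|_{F^{(i)}}$ is contractive and has order zero, that is, it preserves orthogonality;
* $\varphi$ sends matrix units to normalisers of $C$.

Here a matrix unit is an element $e\in F$ such that $e^*e$ and $ee^*$ are minimal projections of $D_F$.

This dimension is clearly a conjugacy invariant. The standard diagonal of $M_{2^\infty}$ has dimension $0$: take $F=M_{2^k}$, with $\psi$ the trace-preserving expectation and $\varphi$ the inclusion.

For $1\le n\le\infty$ we have

$$
(D^{\otimes n}\subset A^{\otimes n})=(C(X^n)\subset C(X^n)\rtimes_rG^n),
$$

where $G^\infty$ denotes the restricted direct product. The product action is free. By (F1) and Proposition 2, this pair is a C\*-diagonal with Cantor spectrum in $M_{2^\infty}^{\otimes n}\cong M_{2^\infty}$. It remains to compute its dimension.

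**Proposition 4.** *For $1\le n<\infty$, $\dim_{\rm diag}(D^{\otimes n}\subset A^{\otimes n})\le n$.*

*Proof.* Let $\mathbb T=\mathbb R/\mathbb Z$, and choose distinct dyadic rationals $c_0,\dots,c_n\in[0,1)$. The $n+1$ open sets $(\mathbb T\setminus\{c_i\})^n$ cover $\mathbb T^n$, because a point has only $n$ coordinates. Choose continuous functions $\eta_i\ge0$ compactly supported in these sets, with $\sum_i\eta_i^2=1$. There is $\rho>0$ such that, on the support of $\eta_i$, every coordinate has distance at least $\rho$ from $c_i$.

Take $k$ so large that every $Nc_i$ is an integer. Let $\theta_k\colon X\to\mathbb T$ take the value $j/N$ on the level $\gamma t^jV_k$, for $\gamma\in\Gamma_k$. Put

$$
h_i=\eta_i\circ(\theta_k\times\dots\times\theta_k)\in D_k^{\otimes n},\qquad F^{(i)}=(F_{k,Nc_i})^{\otimes n}.
$$

Fix $a=fg$, with $f\in C(X^n)$ locally constant and $g\in G^n$. We claim that

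$$
\|h_ia-ah_i\|\to0\ \text{ as }k\to\infty,\qquad\text{and}\qquad h_iah_i\in F^{(i)}\ \text{ for large }k.\tag{2}
$$

For large $k$ we have $f\in D_k^{\otimes n}$, and each coordinate $t^m\gamma$ of $g$ satisfies $\gamma\in\Gamma_k$ and $|m|<\rho N$. By (1), $t^m\gamma$ changes $\theta_k$ by $\pm m/N$. The first assertion now follows from uniform continuity of $\eta_i$.

For the second, $h_i$ is a linear combination of tensor products of projections

$$
e=(\gamma't^j)p_k(\gamma't^j)^{-1},\qquad \gamma'\in\Gamma_k,\quad Nc_i+\rho N\le j\le Nc_i+N-\rho N .
$$

By (1), $t^m\gamma\cdot\gamma't^j=\gamma\gamma't^{j\pm m}$, which lies in $S_{k,Nc_i}$. So $t^m\gamma e$ is a matrix unit of $F_{k,Nc_i}$. Hence $gh_i\in F^{(i)}$, and (2) follows.

Since $F^{(i)}$ is a unital matrix subalgebra, there is a conditional expectation $E_i\colon A^{\otimes n}\to F^{(i)}$. By the bimodule property, $E_i(D^{\otimes n})$ commutes with the masa $D_k^{\otimes n}$ of $F^{(i)}$, and so lies in it. On $F=\bigoplus_iF^{(i)}$, with masa $D_F=\bigoplus_iD_k^{\otimes n}$, define

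$$
\psi(a)=\big(E_i(h_iah_i)\big)_{i=0}^n,\qquad \varphi(a_0,\dots,a_n)=a_0+\dots+a_n .
$$

These maps satisfy the last three conditions of the definition. For $a=fg$ as above and large $k$, (2) gives $\varphi\psi(a)=\sum_ih_iah_i$, which tends to $a$. Such elements span a dense subspace and $\|\varphi\psi\|\le n+1$. So $\varphi\psi(a)\to a$ for every $a\in A^{\otimes n}$. ∎

**Proposition 5.** *For $1\le n\le\infty$, $\dim_{\rm diag}(D^{\otimes n}\subset A^{\otimes n})\ge n$.*

*Proof.* Suppose the dimension is at most $r-1$, where $r$ is an integer with $1\le r\le n$. For $\mathbf m\in\mathbb Z^r$ write $t^{\mathbf m}=(t^{m_1},\dots,t^{m_r},1,\dots)\in G^n$. Choose $F,\psi,\varphi$ as in the definition for

$$
\Sigma=\{t^{\mathbf m}:\mathbf m\in\{-1,0,1\}^r\},\qquad \varepsilon=\frac1{4r+1}.
$$

Represent $A^{\otimes n}$ on $\ell^2(O)$ as in Section 4. For $0\le i<r$, the space $W_i=\varphi(F^{(i)})$ is spanned by normalisers.

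If $e\in D_F$ is a minimal projection, then $\varphi(e)$ is a positive normaliser. So $\varphi(e)^2$, and hence $\varphi(e)$, lies in $D^{\otimes n}$. Thus $\varphi(1_{F^{(i)}})$ acts diagonally, and (F3) gives

$$
W_iW_i\delta_z\subset W_i\delta_z\qquad(z\in O).\tag{3}
$$

Let $\psi_i$ be the $F^{(i)}$-component of $\psi$. Put $T_i=\varphi\psi_i$ and $f_i(z)=\langle T_i(1)\delta_z,\delta_z\rangle\ge0$. Since $1\in\Sigma$, we have $|\sum_if_i(z)-1|<\varepsilon$. So we can give each $z\in O$ a colour $i$ such that

$$
f_i(z)>(1-\varepsilon)/r=4\varepsilon .
$$

We claim that

$$
\delta_{gz}\in W_i\delta_z\quad\text{whenever $z$ has colour $i$ and $g\in\Sigma$.}\tag{4}
$$

Since $T_j$ is completely positive and $g$ is unitary, Stinespring's theorem and the Cauchy–Schwarz inequality give

$$
|\langle T_j(g)\delta_z,\delta_{gz}\rangle|\le\sqrt{f_j(z)f_j(gz)}\le\tfrac12\big(f_j(z)+f_j(gz)\big).
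$$

If (4) fails, then $\langle T_i(g)\delta_z,\delta_{gz}\rangle=0$ by Lemma 3. In that case

$$
1-\varepsilon<|\langle\varphi\psi(g)\delta_z,\delta_{gz}\rangle|\le\tfrac12\sum_{j\ne i}\big(f_j(z)+f_j(gz)\big)<1+\varepsilon-\tfrac12f_i(z)<1-\varepsilon .
$$

This contradiction proves (4).

Now fix $z\in O$ and $L>\dim F$. Give $\mathbf m\in\{1,\dots,L\}^r$ the colour of $t^{\mathbf m}z$. By (F4) and freeness, there is a sequence $z_0,z_1,\dots,z_\ell$ of points of one colour $i$, with $z_{j+1}\in\Sigma z_j$, which contains at least $L$ distinct points.

By (3) and (4), every $\delta_{z_j}$ lies in $W_i\delta_{z_0}$. But this space has dimension at most $\dim F<L$, a contradiction. ∎

Propositions 4 and 5 prove part 3 of the Main Theorem, and with it Theorem B.

## References

[Ber] I. D. Berg, *On approximation of normal operators by weighted shifts*, Michigan Math. J. 21 (1974), 377–383.

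[Bla] B. Blackadar, *Symmetries of the CAR algebra*, Ann. of Math. (2) 131 (1990), 589–623.

[BEK] O. Bratteli, D. E. Evans and A. Kishimoto, *Crossed products of totally disconnected spaces by $\mathbb Z_2\ast\mathbb Z_2$*, Ergodic Theory Dynam. Systems 13 (1993), 445–484.

[Gal] D. Gale, *The game of Hex and the Brouwer fixed-point theorem*, Amer. Math. Monthly 86 (1979), 818–827.

[Gli] J. Glimm, *On a certain class of operator algebras*, Trans. Amer. Math. Soc. 95 (1960), 318–340.

[Kop] G. Kopsacheilis, *Diagonal dimension and intermediate sub-C\*-algebras*, arXiv:2607.24699.

[KW] G. Kopsacheilis and W. Winter, *Paper-folding models for the CAR algebra*, arXiv:2508.04837.

[Kum1] A. Kumjian, *On C\*-diagonals*, Canad. J. Math. 38 (1986), 969–1008.

[Kum2] A. Kumjian, *An involutive automorphism of the Bunce–Deddens algebra*, C. R. Math. Rep. Acad. Sci. Canada 10 (1988), 217–218.

[LLW] K. Li, H.-C. Liao and W. Winter, *The diagonal dimension of sub-C\*-algebras*, arXiv:2303.16762.

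[PP] D. Polo Ojito and E. Prodan, *On a C\*-diagonal generated by the toric code*, arXiv:2601.11511.

[Put] I. F. Putnam, *On the topological stable rank of certain transformation group C\*-algebras*, Ergodic Theory Dynam. Systems 10 (1990), 197–207.

[Ren] J. Renault, *Cartan subalgebras in C\*-algebras*, Irish Math. Soc. Bull. 61 (2008), 29–63.

[WZ] W. Winter and J. Zacharias, *Completely positive maps of order zero*, Münster J. Math. 2 (2009), 311–324.
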